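\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hh}{\mathtt h}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Uniform bounds for exponents between formal group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Weyl group acting on its weight lattice. We bound the exponents of this action between two arbitrary formal group laws independently of the degree. In type $B_n$ they divide $2^{n+1}/t\le n^2+n+2$, where $t$ is the torsion index, and this value is attained for every $n\ge 40$. In type $G_2$ the optimal bound is $2$. In type $D_n$ the optimal bound grows exponentially: it equals $2^{n/2+O(\log n)}$. As an application we bound the torsion of the $\gamma$-filtration on oriented cohomology of spin flag varieties.
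\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak D$ be a root system with Weyl group $W$ and weight lattice $\La$. A formal group law $F$ over a ring $R$ determines a formal group algebra $R[[\La]]_F$ with an action of $W$ (see \cite{CPZ}). The invariants without constant term generate an ideal $\I_F^W$. Malag\'on-L\'opez, Zainoulline and Zhong \cite{MZZ} introduced the \emph{exponent} $\tau_d^{F\to F'}$, which compares the degree $d$ parts of $\I_F^W$ and $\I_{F'}^W$. For the multiplicative law $F_m$ and the additive law $F_a$ it goes back to \cite{BNZ}, where $\tau_2^{F_m\to F_a}$ was identified with the Dynkin index.

According to \cite[\S8]{MZZ}, the exponents equal $1$ in types $A_n$ and $C_n$. They divide $2^d$ in type $B_n$, and in type $D_n$ when $d<n$. In type $G_2$ they divide a power of $2$ whose logarithm is quadratic in $d$. Zhong \cite[\S4]{Zh} states the bound $2^{\fl{d/2}}$ in place of $2^d$, and the bound $2^{n\fl{d/n}}$ in type $D_n$ for $d\ge n$. All these bounds grow at least exponentially with $d$. (The bound $2$ of \cite{BZZ} concerns only $F_m$ and $F_a$ and, as the erratum to that paper explains, a smaller ideal than the one generated by all integral invariants.)

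Our goal is to find the best bound that is valid in all degrees at once. As in \cite{Zh}, we assume that $2$ is regular (not a zero divisor) in $R$; see Remark~\ref{regular}. Let $\tau(\mathfrak D)$ be the least common multiple of the $\tau_d^{F\to F'}$ over all $d$, all such $R$, and all $F,F'$. We prove (Theorem~\ref{main}) that
\[
\tau(G_2)=2,\qquad \tau(B_n)=\frac{2^{n+1}}{t_n}\quad(n\ge40),\qquad
\tau(D_n)=2^{n/2+O(\log n)},
\]
where $t_n$ is the torsion index of $\mathrm{Spin}_{2n+1}$. By Totaro's computation of $t_n$ \cite{To}, the number $2^{n+1}/t_n$ lies between $n^2/4$ and $n^2+n+2$. It is an upper bound for $\tau(B_n)$ in every rank. We also replace the bound $2^d$ of \cite{MZZ} by $2^{1+\fl{\log_2d}}\le 2d$, which in type $B$ is optimal for almost all $d$ (Corollary~\ref{density}). In type $D_n$ the exponential growth appears at $d=n$, the first degree not covered by that bound. We do not determine the term $O(\log n)$, nor the exact value of $\tau(B_n)$ for $4\le n<40$.

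The main tool is the group of points of order two of a law of finite height. Decomposing an invariant according to the characters of this group gives the lower bounds. The same characters produce new invariants. From them we deduce that $2^{\fl{(n-1)/2}}$ times the Euler class of type $D_n$ lifts to an invariant for every law. This should be compared with the factor $2^n$ in \cite{MZZ} and the factor $2^{n-1}$ in the class of Edidin and Graham \cite{EG} for $\mathrm{SO}_{2n}$.

Section~\ref{s2} reduces upper bounds to a question about polynomials, which is treated in Section~\ref{s3}. Section~\ref{s4} deals with points of order two. In Section~\ref{s5} we lift the Euler class, and in Section~\ref{s6} we establish the lower bounds. The last section contains the main theorem and its applications.

\section{Exponents and leading forms}\label{s2}

This section fixes notation and gives the criterion behind all our upper bounds. The root system is of type $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) or $G_2$, so its torsion index $t$ is a power of $2$. We write $G/B$ for the flag variety of the corresponding split simply connected group.

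\medskip

Put $S=S^*(\La)$ and $S_R=S\otimes R$. The algebra $R[[\La]]_F$ contains elements $x_\lambda$, $\lambda\in\La$, with $x_{\lambda+\mu}=x_\lambda+_Fx_\mu$. It is the power series ring in the $x_\lambda$ for $\lambda$ in any basis of $\La$. Let $\epsilon$ be its augmentation and $\I=\I_F=\ker\epsilon$. The associated graded ring of the $\I$-adic filtration is $S_R$, with $x_\lambda$ corresponding to $\lambda$ \cite[Lemma~4.2]{CPZ}. The image in $S_R^d$ of an element of $\I^d$ will be called its \emph{leading form}.

Let $J_F\subseteq S_R$ be the graded ideal of leading forms of elements of $\I_F^W$. The deformation map of \cite{MZZ} induces the identity of $S_R$. Thus $\tau_d^{F\to F'}$ is the least positive integer $N$ such that
\[
N\cdot J_{F'}^d\subseteq J_F^d .
\]
It will turn out to be a power of $2$, hence prime to the characteristic of $R$, as required in \cite{MZZ}.

We recall some results of Demazure \cite{De}. The characteristic map $\cc\colon S\to\CH(G/B)$ is given in degree $d$ by $g\mapsto(\partial_wg)_{\ell(w)=d}$, where the $\partial_w$ are the divided difference operators. Its kernel $K$ consists of the elements having a non-zero integer multiple in the ideal generated by the invariants of positive degree. Its cokernel is killed by $t$, and has order $t$ in the top degree. Since $t$ is regular in $R$, it follows that $\ker(\cc\otimes R)$ equals $K_R:=K\otimes R$.

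Let $\Delta_\alpha(u)=(u-s_\alpha u)/x_\alpha$ be the operators of \cite[\S3]{CPZ}. They are linear over the invariants, they map $\I^m$ to $\I^{m-1}$, and they induce the divided differences on $S_R$ \cite[\S\S3--4]{CPZ}.

\begin{lemma}\label{inK}
If $u\in\I^d$ is killed by $\epsilon\Delta_{\alpha_1}\cdots\Delta_{\alpha_d}$ for all sequences of $d$ simple roots, then its leading form lies in $K_R$. In particular, $J_F\subseteq K_R$.
\end{lemma}

\begin{proof}
The hypothesis implies that the leading form is killed by all $\partial_w$ with $\ell(w)=d$. It holds for $u\in\I_F^W\cap\I^d$, because the $\Delta_\alpha$ preserve $\I_F^W$.
\end{proof}

\begin{definition}
A form $g\in S^m$, $m>0$, is \emph{universal} if, for every law $F$ over every ring $R$, it is the leading form of a $W$-invariant element of $\I_F^m$.
\end{definition}

\begin{corollary}\label{crit}
If $N\cdot K^d$ lies in the ideal generated by the universal forms, then $\tau_d^{F\to F'}$ divides $N$ for all $F$ and $F'$.
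\end{corollary}

\begin{proof}
We have $NJ_{F'}^d\subseteq NK_R^d\subseteq J_F^d$.
\end{proof}

\begin{remark}\label{regular}
In \cite[\S8]{MZZ} it is only assumed that the characteristic of $R$ is not $2$. This is not enough for the statement given there. Take type $A_1$ and $R=\Z\times\mathbb F_2$. Over $\mathbb F_2$ the generator $x_\lambda$ is invariant for $F_a$, whereas no invariant for $F_m$ has a linear term. So $\tau_1^{F_m\to F_a}=2$.
\end{remark}

\section{The kernel of the characteristic map}\label{s3}

Here we compare $K$ with the ideal of the classical invariants in types $B_n$ and $D_n$.

\medskip

In both types $\La$ is generated by the standard basis $e_1,\dots,e_n$ and by $\om=\frac12\sum e_i$. Let $c_i$ and $p_i$ be the elementary symmetric polynomials in the $e_j$ and in the $e_j^2$ respectively, and let $\pp=(p_1,\dots,p_n)\subset S$. Let $P_i\in R[[\La]]_F$ be the $i$-th elementary symmetric polynomial in the $x_{e_j}x_{-e_j}$. It is invariant and has leading form $(-1)^ip_i$, so $p_i$ is universal. Put
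\[
M=\frac{n(n+1)}2,\qquad b_n=\frac{2^{n+1}}{t_n},\qquad
b_{n,d}=\min\bigl(2^{1+\fl{\log_2d}},\,b_n\bigr).
\]
Here $t_n$ denotes the torsion index of $B_n$, also when the root system is $D_n$.

We use the following standard fact. If $n$ forms in $n$ graded variables over $\Z$ have only the trivial common zero over every field, then the quotient ring is a free abelian group, with the Hilbert series of a complete intersection. Hence the rings
\[
C=\Z[e_1,\dots,e_n]/(p_1,\dots,p_n),\qquad
C/c_nC=\Z[e_1,\dots,e_n]/(p_1,\dots,p_{n-1},c_n)
\]
are torsion free, and $C$ has top degree $n^2$. Likewise $\Z[c_1,\dots,c_n]/(p_1,\dots,p_n)$ is free, with Hilbert series $\prod_{i=1}^n(1+T^i)$. Therefore
\begin{equation}\label{sym}
\text{every symmetric form of degree $>M$ lies in }\textstyle\sum_i p_i\,\Z[c_1,\dots,c_n].
\end{equation}

Let $y=c_1/2\in C_\Q$, and let $o_j$ be the order of $y^j$ in $C_\Q/C$. It is a power of $2$, and $y^j=0$ for $j>M$. Write $s(j)$ for the sum of the binary digits of $j$. The next lemma is essentially due to Totaro \cite[\S\S3--4]{To}. We include a short proof.

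\begin{lemma}\label{orders}
We have $o_j\mid 2^{s(j)}$ and $2\max_jo_j=b_n$. In particular,
\[
b_n\le2^{1+\fl{\log_2(M+1)}}\le n^2+n+2 .
\]
\end{lemma}

\begin{proof}
The Artin--Hasse series $E(T)=\exp\bigl(\sum_{k\ge0}T^{2^k}/2^k\bigr)$ has coefficients in $\Z_{(2)}$. The power sums of the $e_i$ of positive even degree vanish in $C$, so $\prod_iE(e_iT)=\exp(c_1T)$. Thus $c_1^j/j!\in C\otimes\Z_{(2)}$. As $j!$ has $2$-adic valuation $j-s(j)$, we get $o_j\mid2^{s(j)}$.

The torsion index of type $C_n$ is $1$, so $C=\CH(\mathrm{Sp}_{2n}/B)$. Its degree map therefore defines a unimodular pairing on $C$. In types $B_n$ and $C_n$ the operator $\partial_{w_0}$ is the same alternating sum divided by the product of the positive roots. Hence in type $B_n$ it equals $2^n\deg$, and
\[
2^{-n}t_n\Z=\sum_j\deg\bigl(y^jC^{n^2-j}\bigr).
\]
The term with $j=0$ is $\Z$. By unimodularity, the image of the $j$-th term in $\Q/\Z$ has order $o_j$. So $2^n/t_n=\max_j o_j$. Finally, $s(j)\le\fl{\log_2(j+1)}$.
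\end{proof}

\begin{proposition}\label{kernel}
Let $d\ge1$.
\begin{itemize}
\item[(a)] In type $B_n$ we have $b_{n,d}K^d\subseteq\pp$.
\item[(b)] In type $D_n$ we have $b_{n,d}K^d\subseteq\pp+c_nS$. If $d<n$ or $d>n^2$, then $b_{n,d}K^d\subseteq\pp$.
\item[(c)] For $d>M$ the order of $\om^d$ in $S/\pp$ is exactly $b_n$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $S/\pp=C[X]/(2X-c_1)$, with $X$ corresponding to $\om$. For $f\in C[X]$ homogeneous of degree $d$, division with remainder gives
\[
f=f(y)+(X-y)g,\qquad g\in\sum_{j<d}y^jC[X].
\]
Let $b=b_{n,d}$. By Lemma~\ref{orders}, $bg\in2C[X]$. Hence $bf(y)\in C$ and $bf\equiv bf(y)$ modulo $2X-c_1$.

Suppose that $f$ represents an element of $K$. In type $B_n$ this means $f(y)=0$, which proves (a). In type $D_n$ it means $f(y)\in c_nC_\Q$. Then $bf(y)\in c_nC$, since $C/c_nC$ is torsion free. The ideal $c_nC$ vanishes in degrees $<n$ and $>n^2$, which proves (b).

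For $f=X^d$ with $d>M$ we have $f(y)=0$ and $g=\sum_{j\le M}y^jX^{d-1-j}$. As $X-y$ is regular in $C_\Q[X]$, the element $Nf$ lies in $(2X-c_1)C[X]$ if and only if $Ny^j\in2C$ for all $j$. By Lemma~\ref{orders} this says $b_n\mid N$.
\end{proof}

\section{Points of order two}\label{s4}

In this section we describe the formal group algebra of the spin lattice by means of translations by $2$-torsion points. Lemma~\ref{level} is an elementary form of constructions of Lubin \cite{Lu} and Drinfeld \cite{Dr}.

\medskip

Write $[2](z)=z+_Fz$, and $\bar z$ for the formal inverse of $z$. Let $A$ be a complete noetherian local ring of residue characteristic $2$ in which $2$ is regular. Let $F$ be a law over $A$ whose reduction has finite height $h$. Thus $[2](z)$ has Weierstrass degree $q=2^h$. Its derivative is $2$ times a unit of $A[[z]]$, because $[2]$ multiplies the invariant differential by $2$.

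Call a finite subgroup $H$ of $(\mathfrak m_A,+_F)$ \emph{admissible} if it is killed by $2$ and its non-zero elements are invertible in $A[\frac12]$. For such $H$ put
\[
\psi_H(z)=\prod_{\xi\in H}(z+_F\xi).
\]

\begin{lemma}\label{level}
{\rm(a)} If $H$ is admissible, the series in $A[[z]]$ that are invariant under translations by $H$ are the power series in $\psi_H$. If $|H|=q$, they are also the power series in $[2](z)$.

{\rm(b)} There is a local $A$-algebra, finite and free over $A$, over which $F$ has an admissible subgroup of order $q$.
\end{lemma}

\begin{proof}
(a) For $\xi\in H$ the series $z+_F\xi$ is a unit multiple of $z-\xi$. In particular the differences of distinct elements of $H$ are regular. So any series vanishing on $H$ is divisible by $\psi_H$. An invariant $f$ can thus be written as $f(0)+\psi_Hf_1$. Here $f_1$ is invariant, since $\psi_H$ is invariant and regular, and we iterate. If $|H|=q$, the invariant series $[2](z)$ is a unit multiple of $\psi_H$, and the same argument applies to it.

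(b) Let $H$ be admissible of order $<q$. Write $[2](z)=\psi_H(z)g(z)$. By Weierstrass preparation, $A'=A[[z]]/(g)$ is local, finite and free over $A$. The class $\sigma$ of $z$ satisfies $[2](\sigma)=0$ and $[2]'(\sigma)=\psi_H(\sigma)g'(\sigma)$. Hence each $\sigma+_F\xi$, $\xi\in H$, divides $2$. So $H$ and $\sigma$ generate an admissible subgroup of order $2|H|$ over $A'$. Start with $H=0$ and repeat.
\end{proof}

Suppose now that $V$ is an admissible subgroup of order $q$ over $A$. The lattice $\La$ is contained in $\bigoplus\Z\frac{e_i}2$, whose formal group algebra is $A[[z_1,\dots,z_n]]$ with $z_i=x_{e_i/2}$. The map $A[[\La]]_F\to A[[z_1,\dots,z_n]]$ is injective on associated graded rings, and we regard it as an inclusion. Then
\[
x_i:=x_{e_i}=[2](z_i),\qquad x_\om=z_1+_F\dots+_Fz_n .
\]
The sign change $s_i$ replaces $z_i$ by $\bar z_i$. The group $V^n$ acts by translations of the $z_i$. Let $V_0^n$ be the kernel of the sum map $V^n\to V$.

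\begin{lemma}\label{descent}
The invariants of $V^n$ are $A[[x_1,\dots,x_n]]$, and those of $V_0^n$ are $A[[\La]]_F$.
\end{lemma}

\begin{proof}
For the first claim apply Lemma~\ref{level}(a) to one variable at a time. For the second use the coordinates $z_1,\dots,z_{n-1},x_\om$. The group $V_0^n$ fixes the last one and translates the others independently. Its invariants are thus the series in $x_1,\dots,x_{n-1},x_\om$, and $e_1,\dots,e_{n-1},\om$ is a basis of $\La$.
\end{proof}

For $f\in A[[\La]]_F$ and a character $\chi\colon V\to\{\pm1\}$ set
\[
f_\chi=\sum_{\xi\in V}\chi(\xi)f(z_1+_F\xi,z_2,\dots,z_n)\in A[[\La]]_F .
\]
Then $qf=\sum_\chi f_\chi$, and translating any one $z_i$ by $\xi$ multiplies $f_\chi$ by $\chi(\xi)$.

\begin{example}\label{dvr}
Let $F$ be a law over $\Z$ whose reduction modulo $2$ has height $h$. Let $v$ be the valuation of $\overline{\Q}_2$ with $v(2)=1$. Let $\OO$ be the ring of integers of a finite extension of $\Q_2$ containing all $4$-torsion points of $F$. The $2$-torsion points form an admissible subgroup $V$ of order $q$ over $\OO$. The Newton polygon of $[2](z)/z$ shows that
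\[
v(\xi)=\frac1{q-1}\qquad\text{for }\xi\in V\setminus0 .
\]
\end{example}

\begin{lemma}\label{divis}
In the situation of Example~\ref{dvr}, let $\varepsilon=\pm1$, and let $f\in\OO[[\La]]_F$ satisfy $s_if=\varepsilon f$ for all $i$. Then $f_\chi$ is divisible in $\OO[[\La]]_F$ by
\[
\Pi_\chi=\prod_{i=1}^n\ \prod_{\chi(\xi)=-\varepsilon}(x_i-\xi).
\]
\end{lemma}

\begin{proof}
Let $\chi(\xi)=-\varepsilon$ and $[2](\zeta)=\xi$. Then $\bar\zeta=\zeta+_F\xi$. So the value of $f_\chi$ at $z_i=\bar\zeta$ is both $\varepsilon$ and $-\varepsilon$ times its value at $z_i=\zeta$. Hence $z_i-\zeta$ divides $f_\chi$. Up to a unit, $x_i-\xi$ is the product of the $z_i-\zeta$ over the $q$ distinct solutions $\zeta$. As $i$ and $\xi$ vary, these factors are pairwise non-associate primes of $\OO[[z_1,\dots,z_n]]$. Thus $\Pi_\chi$ divides $f_\chi$ in this ring. The quotient is $V_0^n$-invariant, and Lemma~\ref{descent} applies.
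\end{proof}

By Lazard's theorem \cite{La}, the universal law is defined over a graded polynomial ring $\LL=\Z[a_1,a_2,\dots]$ with $\deg a_i=-i$. The generators can be chosen so that, for $q=2^h$, the part of the law of degree $q$ in the variables is $\frac12a_{q-1}\bigl((u+w)^q-u^q-w^q\bigr)$ modulo products of the $a_i$.

\begin{definition}
Let $F_{(h)}$ be the law over $\Z$ obtained by sending $a_{q-1}$ to $1$ and the other $a_i$ to $0$. It agrees with $F_a$ in degrees $<q$, and its reduction modulo $2$ has height $h$.
\end{definition}

\section{Lifting the Euler class}\label{s5}

In this section the root system is $D_n$. We first construct an invariant at finite height, modelled on the product of odd theta functions attached to a spin group. We then pass to arbitrary laws by flatness.

\begin{lemma}\label{theta}
Let $A$, $F$, $V$ be as in Lemma~\ref{descent}. Let $H\subset V$ have index $2$, and put $\theta=\prod_{\xi\in H\setminus0}\xi$. Then there is a $W$-invariant in $\I^n\subset A[[\La]]_F$ with leading form $\theta^nc_n$.
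\end{lemma}

\begin{proof}
Let $\psi=\psi_H$, choose $\sigma\in V\setminus H$, and put $\psi^*(z)=\psi(z+_F\sigma)$. By Lemma~\ref{level}(a) over $A[[z]]$, the series $\psi(z+_Fw)$ is a power series in $\psi(w)$ with constant term $\psi(z)$. Putting $w=\sigma$ we get $\psi^*=\psi+\psi(\sigma)g$ with $g\in A[[z]]$. The element $\psi(\sigma)$ is regular, and evaluation at $0$ gives $g(0)=1$. Define
\[
\vartheta(z)=\frac{\psi(z)\psi^*(\bar z)-\psi(\bar z)\psi^*(z)}{\psi(\sigma)}
=\psi(z)g(\bar z)-\psi(\bar z)g(z)=2\theta z+\cdots .
\]
Clearly $\vartheta(\bar z)=-\vartheta(z)$. Translations by $H$ fix $\psi$ and $\psi^*$, and translation by $\sigma$ exchanges them. So $\vartheta(z+_F\xi)=\chi(\xi)\vartheta(z)$, where $\chi$ is the character with kernel $H$. The product $\prod_i\vartheta(z_i)$ is therefore invariant under $V_0^n$, under permutations, and under even numbers of sign changes. It lies in $A[[\La]]_F$ by Lemma~\ref{descent}, and its leading form is $(2\theta)^n\prod_i(e_i/2)=\theta^nc_n$.
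\end{proof}

\begin{proposition}\label{euler}
In type $D_n$ the form $2^{\fl{(n-1)/2}}c_n$ is universal.
\end{proposition}

\begin{proof}
It suffices to treat the universal law over $\LL$. Give the $x_\lambda$ degree $1$. For $N\ge n$ let $Y_N$ be the part of $\I^n/\I^{N+1}$ of total degree $n$. It is a finitely generated abelian group with a $W$-action, and $Y_n=S^n$.

\smallskip
\emph{Step 1: the form lifts to $Y_N^W$ for each $N$.} The $W$-module $\I^n/\I^{N+1}$ is defined over $L=\Z[a_1,\dots,a_N]$. Working over $L$, let $\mathfrak a\subseteq L$ be the ideal of all $r$ such that $rc_n$ is the leading form of an element of $(\I^n/\I^{N+1})^W$. This ideal is homogeneous. Its part of degree $0$ is $m\Z$, where $mc_n$ is the least positive multiple of $c_n$ that lifts to $Y_N^W$. The invariant $\prod_i(x_{e_i}-x_{-e_i})$ shows that $m\mid2^n$. Being the image of the kernel of a map between finite free modules, $\mathfrak a$ commutes with flat base change.

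Choose $q=2^h>N+1$. Over $A_0=\Z_2[[a_1,\dots,a_N]]$ consider the law given by $a_i\mapsto a_i$ for $i\le N$, $a_{q-1}\mapsto1$, and $a_i\mapsto0$ otherwise. Its reduction has height $h$. Let $A$ be the finite free $A_0$-algebra provided by Lemma~\ref{level}(b). Then $A$ is flat over $L$, and $\I^n/\I^{N+1}$ over $A$ is obtained from $L$ by base change. Hence Lemma~\ref{theta} gives
\[
\theta^n\in\mathfrak aA .
\]
The map $A_0\to\Z_2$, $a_i\mapsto0$, takes our law to $F_{(h)}$. Extend it to a homomorphism from $A$ to the ring of integers of a finite extension of $\Q_2$. This homomorphism sends $\mathfrak aA$ into the ideal $(m)$. It sends the non-zero elements of $V$ to non-zero $2$-torsion points of $F_{(h)}$. By Example~\ref{dvr},
\[
v(m)\le n\,\frac{q/2-1}{q-1}<\frac n2 .
\]
So $m$ divides $2^{\fl{(n-1)/2}}$.

\smallskip
\emph{Step 2: passage to the limit.} For $N'\ge N$ the map $Y_{N'}\to Y_N$ is onto. Summing over $W$, we see that the image of $Y_{N'}^W$ in $Y_N^W$ contains the subgroup $|W|\,Y_N^W$, which has finite index. These images therefore stabilize as $N'$ grows, and the stable images form a surjective inverse system. By Step~1, the form $2^{\fl{(n-1)/2}}c_n$ lies in the stable image in $Y_n^W$. So it lifts to $\varprojlim Y_N^W\subset\LL[[\La]]^W$.
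\end{proof}

\section{Exponents from laws of finite height}\label{s6}

We now use Lemma~\ref{divis} to show that laws of finite height have few invariants of small degree. All exponents in this section are taken over $R=\Z$.

\begin{proposition}\label{lowB}
Consider type $B_n$. Suppose that $q=2^h$ satisfies $q>M+1$ and $qb_n\le2^{\fl{n/2}}$. Then
\[
\tau_d^{F_{(h)}\to F_m}=b_n\qquad\text{for }M<d<q .
\]
\end{proposition}

\begin{proof}
Let $F=F_{(h)}$ and $Q=\Z_2[[\La]]_F/(P_1,\dots,P_n)$. In $Q/2Q$ the $x_i$ are nilpotent. Hence so is $[2](x_\om)=x_1+_F\dots+_Fx_n$, and so is $x_\om$, because the height is finite. Thus $P_1,\dots,P_n,2$ is a system of parameters of the regular local ring $\Z_2[[\La]]_F$, and so a regular sequence. It follows that $Q$ is a finite free $\Z_2$-module.

Let $f\in\Z[[\La]]_F$ be an invariant with $\epsilon(f)=0$.

\smallskip
\emph{Step 1: the image of $f$ lies in $b_nQ$.} We use the decomposition $qf=\sum f_\chi$ over $\OO$. For the trivial character, $f_1$ is a $W$-invariant of $\OO[[x_1,\dots,x_n]]$ by Lemma~\ref{descent}. The leading form of such an invariant is a polynomial in the $p_i$. By successive approximation, $f_1$ is a power series in the $P_i$. So its image in $Q_\OO=Q\otimes\OO$ is a constant $\gamma\in\OO$.

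For $\chi\ne1$, the element $f_\chi$ is divisible by $\Pi_\chi$ (with $\varepsilon=1$). This is a symmetric polynomial in the $x_i$ with $nq/2$ linear factors. By \eqref{sym} and successive approximation, every symmetric series in the $x_i$ of order $>M$ lies in $(P_1,\dots,P_n)$. So only the terms of $\Pi_\chi$ of degree $\le M$ contribute in $Q_\OO$. Their coefficients have valuation at least
\[
\frac{nq/2-M}{q-1}>\frac n2-1 .
\]
Let $\mathfrak b\subset\OO$ be the ideal of elements of valuation $>\frac n2-1$. We have shown that $qf-\gamma\in\mathfrak bQ_\OO$. Applying $\epsilon$ gives $\gamma\in\mathfrak b$, so $qf\in\mathfrak bQ_\OO$. The coordinates of $qf$ in a basis of $Q$ thus lie in $\mathfrak b\cap\Z_2=2^{\fl{n/2}}\Z_2$. The claim follows from $qb_n\le2^{\fl{n/2}}$.

\smallskip
\emph{Step 2: $J_F^d\subseteq\pp$ for $d<q$.} As $F$ is additive in degrees $<q$, there is a $W$-equivariant isomorphism $\Z[[\La]]_F/\I^q\simeq S/S^{\ge q}$ sending $x_\lambda$ to $\lambda$. It identifies $Q/\I^qQ$ with $\bigoplus_{d<q}(S/\pp)^d\otimes\Z_2$. By Proposition~\ref{kernel}(a), the torsion subgroup $K/\pp$ of $S/\pp$ is killed by $b_n$. In particular $S/\pp$ embeds in $(S/\pp)\otimes\Z_2$.

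The image of $f$ in $Q/\I^qQ$ is a sum of invariant forms of positive degree, so it is torsion. By Step~1 it equals $b_ng$ for some $g$. Then $g$ is torsion as well, whence $b_ng=0$. So $\I_F^W$ maps into $(\pp+S^{\ge q})/S^{\ge q}$, which proves the claim.

\smallskip
\emph{Step 3.} The kernel of the characteristic map $\Z[\La]\to K_0(G/B)$ is generated by the invariants of augmentation zero (Demazure; see \cite[\S6]{BNZ}). The line bundle of $\om$ comes from the maximal orthogonal Grassmannian, which has dimension $M$. So $(1-e^{-\om})^d$ lies in this kernel for $d>M$, and $\om^d\in J_{F_m}$. By Step~2 and Proposition~\ref{kernel}(c), $b_n$ divides $\tau_d^{F\to F_m}$ for $M<d<q$. The converse follows from Corollary~\ref{crit} and Proposition~\ref{kernel}(a).
\end{proof}

\begin{proposition}\label{lowD}
Consider type $D_n$. If $F$ is a law over $\Z$ whose reduction modulo $2$ has height $h$, then
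\[
v\bigl(\tau_n^{F\to F_a}\bigr)\ \ge\ \frac n2-\frac n{2(2^h-1)}-h-1 .
\]
\end{proposition}

\begin{proof}
Let $q=2^h$, and denote the right hand side by $\rho=n\frac{q/2-1}{q-1}-h-1$. Consider the homomorphism
\[
\pi\colon\Z[[\La]]_F\to Z=\Z[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2).
\]
It kills $\I^{n+1}$, and $s_i$ acts on $Z$ by $z_i\mapsto-z_i$. Let $f$ be a $W$-invariant with $\epsilon(f)=0$. Invariance under even numbers of sign changes forces $\pi(f)=b\,z_1\cdots z_n$ with $b\in\Z$.

The element $g=f-s_nf$ satisfies $s_ig=-g$ for all $i$, and $\pi(g)=2b\,z_1\cdots z_n$. By Lemma~\ref{divis} with $\varepsilon=-1$, each $g_\chi$ is divisible by $\Pi_\chi$. The image of $\Pi_\chi$ in $Z\otimes\OO$ is
\[
\pm\Bigl(2\prod_{\xi\in\ker\chi\setminus0}\xi\Bigr)^nz_1\cdots z_n ,
\]
and $|\ker\chi|\ge q/2$. From $qg=\sum g_\chi$ we obtain $v(b)\ge n+\rho$.

Consequently every element of $\I_F^W$ maps to a multiple of $z_1\cdots z_n$ whose coefficient has valuation $\ge n+\rho$. An element of $\I^n$ with leading form $Nc_n$ maps to $2^nNz_1\cdots z_n$. So $Nc_n\in J_F$ implies $v(N)\ge\rho$. It remains to note that $c_n\in J_{F_a}$.
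\end{proof}

\begin{example}
The formal group law of an elliptic curve with supersingular reduction at $2$, such as $y^2+y=x^3$, has $h=2$. For this law $\tau_n^{F\to F_a}\ge2^{n/3-3}$ in type $D_n$.
\end{example}

\section{Uniform bounds. Applications}

We now combine the previous sections. Recall that $b_n=2^{n+1}/t_n$ and that
\[
b_{n,d}=\min\bigl(2^{1+\fl{\log_2d}},b_n\bigr)\le\min(2d,\ n^2+n+2).
\]

\begin{theorem}\label{main}
Let $R$ be a commutative ring in which $2$ is regular. Let $F$ and $F'$ be any formal group laws over $R$, and let $d\ge1$.
\begin{itemize}
\item[(1)] In type $B_n$, $n\ge3$, the exponent $\tau_d^{F\to F'}$ divides $b_{n,d}$. For $n\ge40$ we have
\[
\tau(B_n)=2^{n+1}/t_n ,
\]
and this value is attained over $\Z$ in degree $\frac{n(n+1)}2+1$.
\item[(2)] In type $D_n$, $n\ge4$, the exponent $\tau_d^{F\to F'}$ divides $2^{\fl{(n-1)/2}}b_{n,d}$. It divides $b_{n,d}$ if $d<n$ or $d>n^2$. We have
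\[
\frac{2^{n/2}}{8n}\ \le\ \tau(D_n)\ \le\ 2^{(n-1)/2}(n^2+n+2),
\]
and the lower bound holds for an exponent over $\Z$ in degree $n$.
\item[(3)] In type $G_2$ the exponent $\tau_d^{F\to F'}$ divides $2$, and $\tau(G_2)=2$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds in (1) and (2) follow from Corollary~\ref{crit} and Propositions~\ref{kernel} and~\ref{euler}.

For the equality in (1), take $h=1+\fl{\log_2(M+1)}$. Then $2^h>M+1$, and $b_n\le2^h$ by Lemma~\ref{orders}. So Proposition~\ref{lowB} applies as soon as $n\ge4h$. This holds for all $n\ge40$. Indeed, $h=10$ for $40\le n\le44$, and $h=11$ for $45\le n\le63$. For $n\ge64$ we have $4h\le4\log_2(n^2+n+2)\le n$.

For the lower bound in (2), apply Proposition~\ref{lowD} to $F_{(h)}$ with $h=\fl{\log_2n}$. Since $2(2^h-1)\ge n-1$, the valuation of the exponent is at least $\frac n2-\log_2n-3$.

In type $G_2$ we have $S=\Z[y_1,y_2,y_3]/(y_1+y_2+y_3)$, and $W$ is generated by $-1$ and the permutations of the $y_i$. Let $\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the $y_i$. The forms $\sigma_2$ and $\sigma_3^2$ generate the rational invariants and have only the trivial common zero over every field. So $K=(\sigma_2,\sigma_3^2)$. The invariants $\sum_ix_{y_i}x_{-y_i}$ and $\prod_ix_{y_i}x_{-y_i}$ of \cite[\S8]{MZZ} have leading forms $2\sigma_2$ and $-\sigma_3^2$. Hence Corollary~\ref{crit} applies with $N=2$. Finally, $\tau_2^{F_m\to F_a}$ is the Dynkin index \cite[Theorem~4.4]{BNZ}, which equals $2$.
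\end{proof}

\begin{example}
The equality in (1) needs some restriction on $n$. In type $B_3$ let $\eta$ be the product of the four weights $\lambda=\frac12(\pm e_1\pm e_2\pm e_3)$ with an even number of minus signs. Then $16\eta=\pm(p_1^2-4p_2)$, and the argument used for $G_2$ gives $K=(p_1/2,\eta,p_3)$. The invariant $\prod x_\lambda+\prod x_{-\lambda}$ has leading form $2\eta$, and the Dynkin index is $2$. So $\tau(B_3)=2$, whereas $b_3=8$.
\end{example}

\begin{corollary}\label{density}
For all $d$ outside a set of density zero, the maximum of $\tau_d^{F\to F'}$ over all $R$, $F$, $F'$ and all root systems of type $B$ equals $2^{1+\fl{\log_2d}}$.
\end{corollary}

\begin{proof}
By \cite[Theorem~0.1]{To}, we have $t_n=2^{n-\fl{\log_2(M+1)}}$ except for certain ranks of the form $n=2^s+O(s)$. For large $k$, let $n$ be the least non-exceptional rank with $M+1\ge2^k$. Then $M=2^k+O(k2^{k/2})$ and $b_n=2^{k+1}$. By Proposition~\ref{lowB} with $h=k+1$, the value $2^{k+1}$ is attained for all $d$ with $M<d<2^{k+1}$.
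\end{proof}

Let $\hh$ be an oriented cohomology theory as in \cite[Theorem~13.12]{CPZ}, with law $F$ and torsion free coefficient ring $R$. The $\gamma$-filtration on $\hh(G/B)$ is the image of the $\I$-adic filtration under the characteristic map $\cc_F\colon R[[\La]]_F\to\hh(G/B)$. Let $\gamma^{(d)}\hh(G/B)$ be its $d$-th quotient. In types $B_n$ and $D_n$, Zhong \cite[Theorem~1.1]{Zh} gives an annihilator of its torsion, which is at least $2^{3d-1}$ for $d\ge5$.

\begin{corollary}
In types $B_n$ and $D_n$, and for every $d\ge1$, the torsion subgroup of $\gamma^{(d)}\hh(G/B)$ is killed by $b_{n,d}\le\min(2d,n^2+n+2)$. In type $G_2$ it is killed by $2$.
\end{corollary}

\begin{proof}
We have $\gamma^{(d)}\hh(G/B)=S_R^d/J^d$, where $J$ is the ideal of leading forms of $\ker\cc_F$. By \cite[\S6]{CPZ}, the ideal $\ker\cc_F$ contains $\I_F^W$ and is killed by all $\epsilon\Delta_{\alpha_1}\cdots\Delta_{\alpha_d}$. So Lemma~\ref{inK} gives $J_F\subseteq J\subseteq K_R$. Since $S_R/K_R$ is free over $R$, the torsion lies in $K_R/J$.

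In type $D_n$ we also have $c_n\in J$. Indeed, $\cc_F(\prod x_{e_i})$ is the top Chern class of the tautological maximal isotropic bundle $\mathcal E$ or of its dual. It vanishes, because pairing with an anisotropic vector maps $\mathcal E$ onto the trivial line bundle. The claims now follow from Proposition~\ref{kernel} and from the description of $K$ in type $G_2$.
\end{proof}

\begin{thebibliography}{MZZ}

\bibitem[BNZ]{BNZ}
S.~Baek, E.~Neher, K.~Zainoulline,
\emph{Basic polynomial invariants, fundamental representations and the Chern class map},
Documenta Math. 17 (2012), 135--150.

\bibitem[BZZ]{BZZ}
S.~Baek, K.~Zainoulline, C.~Zhong,
\emph{On the torsion of Chow groups of twisted Spin-flags},
Math. Res. Lett. 20 (2013); erratum, arXiv:1204.4663.

\bibitem[CPZ]{CPZ}
B.~Calm\`es, V.~Petrov, K.~Zainoulline,
\emph{Invariants, torsion indices and oriented cohomology of complete flags},
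Ann. Sci. \'Ec. Norm. Sup. (4) 46 (2013), 405--448.

\bibitem[De]{De}
M.~Demazure,
\emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion},
Invent. Math. 21 (1973), 287--301.

\bibitem[Dr]{Dr}
V.~G.~Drinfeld,
\emph{Elliptic modules},
Mat. Sb. 94 (1974), 594--627.

\bibitem[EG]{EG}
D.~Edidin, W.~Graham,
\emph{Characteristic classes and quadric bundles},
Duke Math. J. 78 (1995), 277--299.

\bibitem[La]{La}
M.~Lazard,
\emph{Sur les groupes de Lie formels \`a un param\`etre},
Bull. Soc. Math. France 83 (1955), 251--274.

\bibitem[Lu]{Lu}
J.~Lubin,
\emph{Finite subgroups and isogenies of one-parameter formal Lie groups},
Ann. of Math. 85 (1967), 296--302.

\bibitem[MZZ]{MZZ}
J.~Malag\'on-L\'opez, K.~Zainoulline, C.~Zhong,
\emph{Invariants, exponents and formal group laws},
arXiv:1207.1880.

\bibitem[To]{To}
B.~Totaro,
\emph{The torsion index of the spin groups},
Duke Math. J. 129 (2005), 249--290.

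\bibitem[Zh]{Zh}
C.~Zhong,
\emph{On the $\gamma$-filtration of oriented cohomology of complete spin-flags},
arXiv:1209.1762.

\end{thebibliography}

\end{document}
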